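\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\runin}[1]{\bigskip\refstepcounter{section}\noindent\textbf{\S\thesection. #1.}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\oy}{\mathcal O_Y}
\newcommand{\ox}{\mathcal O_X}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\Large\bf The Functor of an Arbitrary Toric Variety}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
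\end{center}
\bigskip

A morphism to $\PP^n$ amounts to a line bundle with $n+1$ generating
sections. Cox \cite{Cox} extended this by showing that a smooth toric
variety represents the functor
\begin{equation}\label{cox}
Y\longmapsto\{\text{collections }(L_\rho,u_\rho,c_m)\text{ on }Y\}/\simeq .
\end{equation}
Here each ray of the fan carries a line bundle $L_\rho$ with a section
$u_\rho$, each character $m$ carries a trivialization $c_m$ of
$\bigotimes_\rho L_\rho^{\otimes\langle m,n_\rho\rangle}$, and these obey a
compatibility condition and a nondegeneracy condition. Kajiwara \cite{Kaj}
found a version for toric varieties with enough invariant effective Cartier
divisors. For the others, A'Campo-Neuen, Hausen and Schr\"oer \cite{AHS}
describe morphisms by graded algebras, but the morphism does not determine
the algebra.

We will remove every hypothesis on the fan while keeping the shape of
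\eqref{cox}: one sheaf for each ray, maps indexed by characters, two global
axioms, and classification up to unique isomorphism. The sheaves need not be
invertible, and nondegeneracy becomes the exactness of certain sequences
instead of the surjectivity of a map. In \S2 we determine exactly when these
two changes are needed.

Fix a finite fan $\Delta$ in $N_{\mathbb R}$. Let $M$ be the dual lattice and
$n_\rho$ the primitive generator of a ray $\rho\in\Delta(1)$. The toric
variety $X$ is taken over $\Z$, with charts
$X_\sigma=\Spec\Z[\sigma^\vee\cap M]$, and $Y$ may be any locally ringed
space. The results over other bases follow by base change. A divisor on $X$
will mean an integral combination of the invariant prime divisors $D_\rho$,
for instance $\dv(m)=\sum_\rho\langle m,n_\rho\rangle D_\rho$. A relation
between divisors holds \emph{on $\sigma$} if it holds for the coefficients at
the rays of $\sigma$. Thus the $\chi^\mu$ with $\dv(\mu)\ge D$ on $\sigma$
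form a $\Z$-basis of $H^0(X_\sigma,\ox(-D))$, and $D$ is Cartier on $\sigma$
when $D=\dv(\mu)$ on $\sigma$ for some $\mu$. The \emph{type} of $x\in X$ is
the smallest cone $\tau$ with $x\in X_\tau$. For $\mu\in\tau^\vee\cap M$, the
function $\chi^\mu$ is a unit at $x$ exactly when $\mu\in\tau^\perp$.

\runin{Collections of Sheaves and Functors}
Fix a list $B=(B_1,\dots,B_r)$ of divisors. The main case is the
\emph{standard list}, which consists of the $D_\rho$. Put $B_0=0$. Let
$e_1,\dots,e_r$ be the basis of $\N^r$, and put $e_0=0$. Given $\oy$-modules
$F_1,\dots,F_r$, write
\[
F_0=\oy,\qquad F^a=\textstyle\bigotimes_{j=1}^r\operatorname{Sym}^{a_j}F_j
\quad(a\in\N^r).
\]
Then $F^{e_i}=F_i$ for $0\le i\le r$, and there are products
$F^a\otimes F^{a'}\to F^{a+a'}$.

We call $(a,m)\in\N^r\times M$ an \emph{$i$-pair} if its \emph{excess}
\[
E_i(a,m)=\textstyle\sum_j a_jB_j+\dv(m)-B_i
\]
is effective. An effective divisor $E$ is \emph{$i$-relevant} if there are
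$\sigma\in\Delta$ and $\mu\in M$ such that $\dv(\mu)\ge B_i$ on $\sigma$, and
every ray not occurring in $E$ is a ray of $\sigma$ at which equality holds.
In other words, $E$ contains $X-X_\sigma$ and the zero divisor of a monomial
section of $\ox(-B_i)$ over $X_\sigma$. For a simplicial fan, this says that
$X-E$ is affine and $B_i$ is Cartier on it. An $i$-pair is \emph{relevant} if
its excess is $i$-relevant.

\begin{definition}\label{def}
A {\bf $B$-collection} on $Y$ is given by $\oy$-modules $F_1,\dots,F_r$ and
by homomorphisms $c^i_m:F^a\to F_i$, called operations, one for each
$0\le i\le r$ and each $i$-pair $(a,m)$, subject to two axioms.
\begin{itemize}
\item[\rm(i)] {\rm(Compatibility)} The operation $c^i_0:F_i\to F_i$ is the
identity, and
\[
c^i_m\bigl(c^j_{m'}(z)\,z'\bigr)=c^i_{m+m'}(zz')
\]
for local sections $z$ of $F^{a'}$ and $z'$ of $F^{a''}$, whenever $(a',m')$
is a $j$-pair and $(e_j+a'',m)$ is an $i$-pair $(0\le i,j\le r)$.
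\item[\rm(ii)] {\rm(Nondegeneracy)} Let $P_i=\bigoplus F^a$, summed over the
relevant $i$-pairs $(a,m)$, and let $[z,m]$ denote $z\in F^a$ placed in the
summand $(a,m)$. For $0\le i\le r$, the map $P_i\to F_i$,
$[z,m]\mapsto c^i_m(z)$, is surjective, and its kernel is generated by the
sections
\[
[c^j_{m'}(z)\,z',\,m]-[zz',\,m+m']
\]
coming from the instances of {\rm(i)} in which $(e_j+a'',m)$ is relevant.
\end{itemize}
For the standard list we speak of a {\bf $\Delta$-collection}.
\end{definition}

Excesses add under composition:
\begin{equation}\label{add}
E_i(a'+a'',m+m')=E_i(e_j+a'',m)+E_j(a',m').
\end{equation}
Hence both terms of a relation in (ii) lie in $P_i$. We can restate (ii) as
the exactness of
\begin{equation}\label{seq}
R_i\longrightarrow P_i\longrightarrow F_i\longrightarrow 0,
\end{equation}
where $R_i$ is a direct sum of sheaves $F^{a'}\otimes F^{a''}$. Data
satisfying only (i) will be called a \emph{precollection}, and for these
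\eqref{seq} is a complex. For the standard list, surjectivity of $P_0\to\oy$
is Cox's nondegeneracy condition (Remark~\ref{smooth}).

On $X$ there is a \emph{universal precollection} $\F$, in which
$\F_i=\ox(-B_i)$ and $c^i_m$ sends a product of rational functions to
$\chi^m$ times that product. Call a cone $\sigma$ \emph{good} if there is a
$0$-pair $(a,m)$ whose excess involves exactly the rays outside $\sigma$, and
such that $B_j$ is Cartier on $\sigma$ whenever $a_j>0$. Let $X_B\subset X$
be the union of the $X_\sigma$ with $\sigma$ good. For the standard list
every cone is good: take $m=0$ and $a=\sum_{\rho\not\subset\sigma}e_\rho$. So
$X_B=X$ in that case.

\begin{lemma}\label{univ}
For a morphism $f:Y\to X$, the following are equivalent:
{\rm(a)} $f(Y)\subset X_B$; {\rm(b)} $f^*\F$ is a $B$-collection;
{\rm(c)} the map $P_0\to\oy$ of $f^*\F$ is surjective.
\end{lemma}

\begin{proof}
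(a)$\Rightarrow$(b). Pull-back is right exact and commutes with the formation
of \eqref{seq}. So it suffices to check (ii) for $\F$ over $X_\sigma$, with
$\sigma$ good. Let $(b,n)$ be a $0$-pair showing that $\sigma$ is good. The
operation $c^0_n$ sends a product of monomial generators of the factors of
$\F^b$ to a unit on $X_\sigma$. After rescaling we get
$w\in H^0(X_\sigma,\F^b)$ with $c^0_n(w)=1$. If
$\chi^\mu\in H^0(X_\sigma,\F_i)$, then for $t\gg0$ the pair $(tb,\mu+tn)$ is
a relevant $i$-pair, as $\sigma$ and $\mu$ show, and
\begin{equation}\label{mono}
\chi^\mu=c^i_{\mu+tn}(w^t).
\end{equation}
Hence $P_i\to\F_i$ is surjective.

The group $H^0(X_\sigma,P_i)$ is spanned by the \emph{monomial elements}
$[z_0z_1\cdots z_k,m]$, where $z_l=\chi^{\mu_l}$ is a section of some
$\F_{j_l}$ and $j_0=0$. Such an element maps to $\chi^\mu$, where
$\mu=m+\sum\mu_l$ is its \emph{weight}. Rewrite each $z_l$ in turn by
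\eqref{mono}. This shows that the element is congruent to $[w^t,\mu+tn]$
modulo the image of $R_i$, for all large $t$. So monomial elements of equal
weight are congruent. Since the $\chi^\mu$ are independent over $\Z$,
\eqref{seq} is exact.

(b)$\Rightarrow$(c) is clear. For (c)$\Rightarrow$(a), let $\tau$ be the type
of $f(y)$. There are a relevant $0$-pair $(a,m)$ and sections $\chi^{\mu_l}$
of the factors $\F_{j_l}$ of $\F^a$ over $X_\tau$ such that
$\chi^{m+\sum\mu_l}$ is a unit at $f(y)$. Then
\[
E_0(a,m)+\textstyle\sum_l\bigl(\dv(\mu_l)-B_{j_l}\bigr)=0\quad\text{on }\tau .
\]
Every term is effective on $\tau$, so every term vanishes on $\tau$. In
particular each $B_{j_l}$ is Cartier on $\tau$. By relevance, the rays not
occurring in $E_0(a,m)$ lie in a cone $\sigma$, which must have $\tau$ as a
face. Choose $\nu\in\sigma^\vee\cap M$ with $\sigma\cap\nu^\perp=\tau$. For
$t\gg0$, the pair $(ta,tm+\nu)$ shows that $\tau$ is good.
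\end{proof}

\begin{definition}
A {\bf homomorphism} $\phi:G\to F$ of precollections is a family of
$\oy$-linear maps $\phi_i:G_i\to F_i$ commuting with the operations, with
$\phi_0$ the identity.
\end{definition}

Here is what a $\Delta$-collection amounts to for the two simplest
singularities.

\begin{example}\label{A1}
Let $X$ be the quadric cone, with rays $(1,0)$ and $(1,2)$. The operations of
excess zero identify $F_1$ and $F_2$ with one sheaf $F$. A precollection is a
commutative $\Z/2$-graded algebra $\mathcal A=\oy\oplus F$ with two sections
$x_1,x_2$ of $F$. An operation of excess $pD_1+qD_2$ multiplies its arguments
together and then by $x_1^px_2^q$. All $0$-pairs are relevant, so (ii) is
automatic for $i=0$. For $i=1,2$, a pair is relevant when its excess is
nonzero, and the cokernel of $R_i\to P_i$ is the odd part of
$(x_1,x_2)\otimes_{\Z[x_1,x_2]}\mathcal A$. Thus (ii) says that
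\[
F\xrightarrow{\ (x_2,\,-x_1)\ }\oy^2\xrightarrow{\ (x_1,\,x_2)\ }F
\longrightarrow0
\]
is exact. Over a field $k$, the singular point corresponds to
$F=kx_1\oplus kx_2$ with zero product. Two other algebras also have
$x_1^2=x_1x_2=x_2^2=0$. One has $F=k$, a nonzero product and $x_1=x_2=0$, and
it violates surjectivity. The other has $F=0$, and it violates exactness in
the middle.
\end{example}

\begin{example}
Let $X$ be the three-dimensional node, with $n_1+n_2=n_3+n_4$. Now
$F_1\simeq F_2=F_-$ and $F_3\simeq F_4=F_+$. A precollection consists of
sections $x_1,x_2$ of $F_+$, sections $x_3,x_4$ of $F_-$, and a pairing
$F_+\otimes F_-\to\oy$ with $\langle p,q\rangle p'=\langle p',q\rangle p$ and
$\langle p,q\rangle q'=\langle p,q'\rangle q$. An operation with values in
$F_+$ is relevant when its excess contains $D_1$ or $D_2$, and likewise for
$F_-$ with $D_3,D_4$. Axiom (ii) is the exactness of the two Koszul sequences
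\[
F_-\longrightarrow\oy^2\xrightarrow{(x_1,x_2)}F_+\longrightarrow0,\qquad
F_+\longrightarrow\oy^2\xrightarrow{(x_3,x_4)}F_-\longrightarrow0 .
\]
\end{example}

Both axioms are preserved by pull-back. So the isomorphism classes of
$B$-collections on $Y$ form a contravariant functor $C_B(Y)$, which we write
$C_\Delta(Y)$ for the standard list. We can now state our main result.

\begin{theorem}\label{main}
Every toric variety $X$ represents the functor $C_\Delta$ of its fan. More
generally, for every list $B$ and every locally ringed space $Y$, the map
\[
\Hom(Y,X_B)\longrightarrow C_B(Y),\qquad f\longmapsto f^*\F,
\]
is a bijection, and $B$-collections have no nontrivial automorphisms.
\end{theorem}

Nothing was assumed about the modules $F_i$, so their finite presentation is
part of the conclusion. The next lemma takes the place of Nakayama's lemma in
the proof.

\begin{lemma}\label{nil}
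There is an integer $q\ge1$ with the following property. If a divisor $E$ is
at least a sum of $q$ divisors that are $i$-relevant, then for every
$\sigma\in\Delta$ there is $\mu\in M$ with $0\le\dv(\mu)-B_i\le E$ on
$\sigma$.
\end{lemma}

\begin{proof}
Relevance depends only on the support. Let $E'$ be reduced and $i$-relevant,
as shown by $\sigma'$ and $\mu'$. Choose $\nu\in\sigma^\vee\cap M$ with
$\sigma\cap\nu^\perp=\sigma\cap\sigma'$, and put $\mu=\mu'+t\nu$ with
$t\gg0$. Then $\dv(\mu)\ge B_i$ on $\sigma$. A ray of $\sigma$ not occurring
in $E'$ lies in $\sigma\cap\sigma'$, so equality holds at that ray. Hence
$\dv(\mu)-B_i\le pE'$ on $\sigma$ for some $p\ge1$. One $p$ serves for the
finitely many triples $(i,\sigma,E')$. Among $q=p\,2^{|\Delta(1)|}$ effective
divisors, some $p$ have the same support, so this $q$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In Steps 1 and 2, $F$ is any precollection for which $P_0\to\oy$ is
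surjective.

\smallskip
\emph{Step 1: localizing the operations.} A \emph{$\sigma$-unit} is a
$0$-pair $(b,n)$ whose excess involves every ray outside $\sigma$, together
with a local section $w$ of $F^b$ such that $c^0_n(w)=1$. Let $Y_\sigma$ be
the open set of points near which a $\sigma$-unit exists. The $Y_\sigma$
cover $Y$, because $P_0\to\oy$ is surjective and the stalks of $\oy$ are
local. If $\tau$ is a face of $\sigma$, a $\tau$-unit is a $\sigma$-unit. By
(i) with $j=0$, the product of a $\sigma$-unit and a $\sigma'$-unit is a
$(\sigma\cap\sigma')$-unit. Therefore
$Y_\sigma\cap Y_{\sigma'}=Y_{\sigma\cap\sigma'}$.

Suppose only that $E_i(a,m)\ge0$ on $\sigma$. Over $Y_\sigma$ we define
$c^i_m:F^a\to F_i$ by
\[
c^i_m(z)=c^i_{m+tn}(zw^t),\qquad t\gg0 .
\]
By (i) with $j=0$, inserting one more $\sigma$-unit does not change the right
side. So the definition is independent of $t$ and of the unit. It extends the
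given operations and is compatible with passing to a face of $\sigma$. Axiom
(i) still holds, since both sides equal $c^i_{m+m'+2tn}(zz'w^{2t})$.

\smallskip
\emph{Step 2: the morphism.} For $\chi^\mu\in H^0(X_\sigma,\F_i)$, take $a=0$
and put $s_i(\mu)=c^i_\mu(1)\in H^0(Y_\sigma,F_i)$. Axiom (i) gives
$s_0(0)=1$ and
\[
s_0(\mu)s_i(\mu')=s_i(\mu+\mu'),\qquad
c^i_m\bigl(s_{j_1}(\mu_1)\cdots s_{j_k}(\mu_k)\bigr)
=s_i(m+\mu_1+\dots+\mu_k).
\]
Thus $s_0$ defines morphisms $Y_\sigma\to X_\sigma$, and by Step 1 these glue
to $f:Y\to X$. In the same way, $f^*\chi^\mu\mapsto s_i(\mu)$ defines a
homomorphism $\phi:f^*\F\to F$.

We claim that if $g:Y\to X_B$ is a morphism and $\psi:g^*\F\to F$ is a
homomorphism, then $(g,\psi)=(f,\phi)$. Let $\sigma$ be good and let $w$ be
as in the proof of Lemma~\ref{univ}. Then $\psi(g^*w)$ is a $\sigma$-unit on
$g^{-1}(X_\sigma)$, and \eqref{mono} gives $\psi_i(g^*\chi^\mu)=s_i(\mu)$
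there. The case $i=0$ shows that $g=f$, and the other cases show that
$\psi=\phi$.

The claim implies that $\Hom(Y,X_B)\to C_B(Y)$ is injective and that $g^*\F$
has no nontrivial automorphisms. From now on let $F$ be a $B$-collection. It
remains to prove that $f(Y)\subset X_B$ and that $\phi$ is an isomorphism. We
work in the stalks at a point $y\in Y_\sigma$.

\smallskip
\emph{Step 3: $\phi$ is surjective.} Call an $i$-pair $(a,m)$ \emph{deep} if
its excess is at least a sum of $q$ divisors that are $i$-relevant. For a
deep pair, Lemma~\ref{nil} gives $\mu$ with $\dv(\mu)\ge B_i$ and
$E_0(a,m-\mu)\ge0$ on $\sigma$. Then (i) gives
\begin{equation}\label{deep}
c^i_m(z)=c^0_{m-\mu}(z)\,s_i(\mu).
\end{equation}
Let $F'$ be the image of $\phi$. It is closed under the operations, and by
\eqref{deep} it contains every value of a deep operation.

By (ii), an element of $F_i$ with $i\ge1$ is an $\mathcal O_{Y,y}$-linear
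combination of values $c^i_m(z_1\cdots z_k)$ of relevant operations, where
$z_l\in F_{j_l}$, $j_l\ge1$ and $k\ge0$. Expand each $z_l$ in the same way,
and continue until there are $qr$ levels. The element becomes a linear
combination of values of rooted trees. In these trees, the nodes of depth
less than $qr$ are relevant operations and the nodes of depth $qr$ are
elements of the $F_j$.

Suppose that the value of such a tree is not in $F'$. An operation whose
value is outside $F'$ has an argument outside $F'$. So there is a path from
the root to depth $qr$ along which no value lies in $F'$. Of the $qr$
operations on the path, at least $q$ have the same target $F_j$. Take the one
nearest the root. By (i) and \eqref{add}, the subtree rooted there composes
to a single deep operation with target $F_j$. Its value lies in $F'$, a
contradiction. Hence $F'=F$.

\smallskip
\emph{Step 4: $\phi$ is injective.} Put $G=f^*\F$ and $J_i=\ker\phi_i$. By
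Step 3, a $\sigma$-unit of $F$ lifts to a $\sigma$-unit of $G$. So
Lemma~\ref{univ} shows that $f(Y)\subset X_B$ and that $G$ is a
$B$-collection. Using the lifted unit, we see that \eqref{deep} holds in $G$
and that $\phi$ commutes with the localized operations. As $\phi_0$ is the
identity, $c^0_{m-\mu}$ vanishes on any product with a factor in $J$.
Therefore a deep operation of $G$ vanishes as soon as one of its arguments
lies in $J$.

Let $z\in J_i$, and lift it to $\tilde z\in P_i(G)$. By (ii) for $F$, the
image of $\tilde z$ in $P_i(F)$ comes from $R_i(F)$. The map
$R_i(G)\to R_i(F)$ is surjective, so we may choose $\tilde z$ in the kernel
of $P_i(G)\to P_i(F)$. The kernel of $G^a\to F^a$ is
$\sum_{a_j>0}J_jG^{a-e_j}$. Hence $z$ is a sum of values of relevant
operations, each with one argument in some $J_j$.

Apply the same reasoning to these arguments, until there are $qr$ levels.
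Then $z$ is a sum of values of chains of $qr$ relevant operations. In a
chain, each operation supplies an argument to the one before it, and the last
has an argument in $J$. At least $q$ of them have the same target. From the
first of these onward, the chain composes to a deep operation with an
argument in $J$, which vanishes. So every chain has value zero, and $z=0$.
\end{proof}

Definition~\ref{def} is indexed by infinite sets, but the moduli problem it
defines is a finite one.

\begin{proposition}\label{finite}
Definition~\ref{def} is equivalent to a definition that involves only
finitely many operations, finitely many identities among them, and $r+1$
exact sequences whose terms are finite direct sums of tensor products of the
sheaves $F^a$.
\end{proposition}

\begin{proof}
Let $\Gamma_i$ be the set of $i$-pairs. By Gordan's lemma, $\Gamma_0$ is a
finitely generated monoid and each $\Gamma_i$ is a finitely generated
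$\Gamma_0$-set. They are finitely presented by the Hilbert basis theorem. The
case $j=0$ of (i) reads $c^i_{m+m'}(zz')=c^0_{m'}(z)c^i_m(z')$. So every
operation is a product of operations indexed by generators. Conversely,
operations indexed by generators extend by this formula to all pairs,
provided that the products are unchanged when two factors exchange arguments
from the same $F_j$, and when a defining relation is applied. These are
finitely many identities. By the product formula, the composition rule in (i)
then follows from its finitely many instances in which both operations are
generators.

We turn to (ii). For each good $\sigma$, choose finitely many monomial
generators of $\F_i$ over $X_\sigma$. Let $P'_i\subset P_i$ be the finite sum
of the summands used to express them in \eqref{mono}. Over a good $X_\sigma$,
the kernel of $P_i'\to\F_i$ is generated by finitely many differences of
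monomial elements of equal weight. Let $(b,n)$ and $w$ be as in the proof of
Lemma~\ref{univ}. A monomial element $[\chi^{\mu_0}\cdots\chi^{\mu_k},m]$ is
the image of $w^{\otimes t}$ under the map
\[
\textstyle\prod_l c^{j_l}_{\mu_l+t_ln}:(F^b)^{\otimes t}\longrightarrow P'_i,
\qquad t=\sum t_l,\quad t_l\gg0,
\]
and this map is defined for every precollection $F$. For each of the chosen
differences, use the same $t$ for both terms and subtract the two maps. The
direct sum of the results is a map $R'_i\to P'_i$. By (i),
$R_i'\to P_i'\to F_i\to0$ is a complex for every precollection. It commutes
with homomorphisms and pull-back, and it is exact for $\F$ over $X_B$. The
proof of Theorem~\ref{main} now applies unchanged with $R'_i,P'_i$ in place
of $R_i,P_i$. So these complexes are exact precisely when $F$ is a pull-back
of $\F|_{X_B}$, that is, precisely when (ii) holds.
\end{proof}

\runin{Descriptions by Line Bundles}
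In \eqref{cox} the sheaves are invertible and no condition on kernels
appears. We now show that these two features go together, and that they
characterize lists of Cartier divisors.

\begin{theorem}\label{cartier}
If $X_B=X$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] Every $B_i$ is Cartier.
\item[\rm(b)] The sheaves of every $B$-collection are line bundles.
\item[\rm(c)] Every precollection with $P_0\to\oy$ surjective is a
$B$-collection.
\item[\rm(d)] Every precollection with all $P_i\to F_i$ surjective is a
$B$-collection.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{main} gives (a)$\Leftrightarrow$(b), and (c)$\Rightarrow$(d) is
trivial. Assume (a), and let $F$ be as in (c). Steps 1 and 2 give
$\phi:f^*\F\to F$. If $B_i=\dv(\mu)$ on $\sigma$, then $c^i_\mu:\oy\to F_i$
and $c^0_{-\mu}:F_i\to\oy$ are mutually inverse over $Y_\sigma$. So $F_i$ is
free there with basis $s_i(\mu)$. Thus $\phi$ is an isomorphism, and (c)
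follows from Lemma~\ref{univ}.

Now suppose that $B_i$ is not Cartier on $\sigma$. Let $f:\Spec k\to X$ be a
point of type $\sigma$, and put $G=f^*\F$. Set $J_j=0$ if $B_j$ is Cartier on
$\sigma$, and $J_j=G_j$ otherwise. Consider an operation with an argument in
$J$ and with target $G_l$, where $B_l=\dv(\mu)$ on $\sigma$. Its values are
combinations of sections $f^*\chi^{\mu'}$ for which $\dv(\mu'-\mu)$ is
effective and nonzero on $\sigma$. These vanish, because
$f^*\chi^{\mu'-\mu}=0$. So the operations descend to $G/J$, and $G/J$
inherits the surjectivity required in (d). If it were a $B$-collection, the
quotient map $G\to G/J$ would be the map $\phi$ of Step 2, hence an
isomorphism. But $J_i=G_i\ne0$, so (d) fails.
\end{proof}

\begin{remark}\label{smooth}
Let us recover Cox's theorem. For the standard list, put
$u_\rho^*=c^0_0:F_\rho\to\oy$. Then $P_0\to\oy$ is surjective if and only if
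the map
\[
\textstyle\bigoplus_\sigma\bigotimes_{\rho\not\subset\sigma}F_\rho
\longrightarrow\oy
\]
given by the $u_\rho^*$ is surjective. Indeed, its source is part of $P_0$,
and conversely $u_\rho^*(s_\rho(0))=1$ on $Y_\sigma$ for
$\rho\not\subset\sigma$. This is the nondegeneracy condition of \cite{Cox}.

Suppose that $X$ is smooth. Data as in \eqref{cox} give a precollection with
$F_\rho=L_\rho^{-1}$. The operation for an $i$-pair $(a,m)$ is the
isomorphism $F^a\simeq F^{a+\dv(m)}$ given by the trivialization, followed by
the $u_\rho^*$ prescribed by the excess. By Theorem~\ref{cartier} this is a
$\Delta$-collection, and Cox's universal data give $\F$. The
$\Delta$-collection remembers the trivializations. Indeed, $M$ is generated
by elements $m$ for which $\dv(m)$ equals $0$ or some $D_\rho$ on $\sigma$,
and for these the trivialization over $Y_\sigma$ is read off from $s_0(m)$ or
$s_\rho(m)$. So the functor \eqref{cox} embeds in $C_\Delta$, compatibly with
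the maps from $\Hom(-,X)$. By Theorem~\ref{main}, $X$ represents it.
\end{remark}

\begin{remark}
A Cartier list with $X_B=X$ exists exactly when $X-X_\sigma$ is the support
of an effective invariant Cartier divisor for every maximal $\sigma$. This is
the class treated in \cite{Kaj}. It excludes, for example, the complete toric
threefolds with trivial Picard group \cite[\S3.4]{Ful}. For these, every list
with $X_B=X$ needs both the noninvertible sheaves and the kernel condition in
(ii).
\end{remark}

If the source is locally factorial, line bundles still produce all maps to an
arbitrary $X$, at the cost of uniqueness. They must then be indexed by more
lattice points than the $n_\rho$. Let $H$ be a finite set of nonzero lattice
points in the support of $\Delta$. An \emph{$H$-system} on $Y$ consists of
line bundles $L_v$ with sections $u_v$ for $v\in H$, and isomorphisms
$\gamma_m:\bigotimes_vL_v^{\otimes\langle m,v\rangle}\simeq\oy$ with
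$\gamma_m\otimes\gamma_{m'}=\gamma_{m+m'}$. We require that at each point the
$v$ for which $u_v$ vanishes lie in a common cone. An $H$-system defines
$f:Y\to X$. On the open set where $u_v$ is invertible for all
$v\notin\sigma$, it is given by
\begin{equation}\label{sys}
f^*\chi^m=\gamma_m\bigl(\textstyle\bigotimes_vu_v^{\langle m,v\rangle}\bigr),
\qquad m\in\sigma^\vee\cap M .
\end{equation}

\begin{theorem}\label{poly}
Every morphism to $X$ from every integral, locally factorial Noetherian
scheme comes from an $H$-system if and only if $H\cap\sigma$ generates the
monoid $\sigma\cap N$ for all $\sigma\in\Delta$.
\end{theorem}

\begin{proof}
Assume the condition on $H$. Let $f:Y\to X$ be given, and let $K$ be the
function field of $Y$. Write $\sigma_y$ for the type of $f(y)$. Write $\tau$
for the type at the generic point of $Y$, and $\sigma_Z$ for the type at the
generic point of a prime divisor $Z$. Then
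$\tau\subset\sigma_Z\subset\sigma_y$ for $y\in Z$. Extend the homomorphism
$\tau^\perp\cap M\to K^*$, $m\mapsto f^*\chi^m$, to $g:M\to K^*$. Define
$v_Z\in N$ by $\langle m,v_Z\rangle=\ord_Zg(m)$. Almost all $v_Z$ are zero.

Since $v_Z$ is nonnegative on $\sigma_Z^\vee\cap\tau^\perp$, it lies in
$\sigma_Z+\mathbb R\tau$. Adding a large multiple of $\sum_{v\in H\cap\tau}v$
moves it into $\sigma_Z$. So $v_Z=\sum_{v\in H\cap\sigma_Z}k_{Z,v}v$ with
integers $k_{Z,v}$ that are nonnegative for $v\notin\tau$. We take
$k_{Z,v}=0$ if $v_Z=0$ or $v\notin\sigma_Z$. Put $L_v=\oy(\sum_Zk_{Z,v}Z)$.
Let $u_v$ be the canonical section if $v\notin\tau$ and zero if $v\in\tau$,
and let $\gamma_m$ be multiplication by $g(m)$. If $u_v$ vanishes at $y$,
then $v\in\sigma_y$, so this is an $H$-system. For
$m\in\sigma_y^\vee\cap M$, the right side of \eqref{sys} is $g(m)$ if
$m\in\tau^\perp$ and zero otherwise. Hence the system defines $f$.

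Conversely, let $n\in\sigma\cap N$. Suppose that the map
$\Spec\mathbb Q[[t]]\to X_\sigma$ given by
$\chi^m\mapsto t^{\langle m,n\rangle}$ comes from an $H$-system. The $v$ for
which $u_v$ vanishes at the closed point lie in a cone $\sigma'$. Apply
\eqref{sys} to $\sigma'$. It shows that no $u_v$ is identically zero and that
$n=\sum_v\ord(u_v)v$. As $n$ lies in the face $\sigma\cap\sigma'$ of
$\sigma'$, so does every $v$ occurring in this sum.
\end{proof}

\begin{remark}
Let $H$ be the union of the Hilbert bases of the cones, and let $k$ be any
field. Up to translation by the torus, every map $\PP^s_k\to X_k$ is then
given by forms $u_v$ of degrees $d_v$ with $\sum_vd_vv=0$, where the zero
form may have any degree. This extends the existence statement of
\cite[Theorem~2.1]{Cox} to all toric varieties.
\end{remark}

\runin{Concluding Remarks}
The closest earlier result is in the last section of \cite{AHS}. There, a
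morphism to an arbitrary toric variety is obtained from a graded
quasi-coherent algebra with degree zero part $\oy$, together with a
base-point-free homomorphism from a homogeneous coordinate ring. Our
precollections are truncations of such algebras, and Steps 1 and 2 adapt that
construction. Example~\ref{A1} exhibits three nonisomorphic algebras that
give the same point, so these algebras must be taken up to a relation coarser
than isomorphism. What is new here is axiom (ii). It selects exactly one
object for each morphism, is stable under pull-back, and makes the problem
finite (Proposition~\ref{finite}). The idea of recognizing a pull-back from a
good quotient by one condition on generators and one on relations occurs in
Nevins's descent criterion for coherent sheaves \cite{Nev}, although we do
not use that criterion.

The description by sheaves of semigroups in \cite[Chapter~I, \S2]{AMRT} also
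covers all fans, but it works through the affine charts instead of
homogeneous coordinates. If one keeps the line bundles of \eqref{cox} for a
singular fan, one obtains a toric stack instead of $X$; see \cite{Per} and
\cite{GS}. In particular, when $H$ spans $N_{\mathbb R}$ and meets every ray,
$H$-systems are the points of a fantastack in the sense of \cite{GS}. The
proof of Theorem~\ref{poly} is close in spirit to Guest's description of
rational curves by labelled configurations \cite{Gue}. Brown and Buczy\'nski
\cite{BB} describe maps between complex toric varieties using only the rays,
by allowing roots of polynomials. In Theorem~\ref{poly} the additional
lattice points take the place of those roots.

\end{document}
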